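\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\GP}{\operatorname{GPerm}}
\newcommand{\Mar}{\operatorname{Mar}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

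\title{The Extended Graph Permanent is Determined by\\ the Feynman Period in Generic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended graph permanent assigns to a $4$-point $\phi^4$ graph one residue for each odd prime. Crump proved that it is preserved by completion, the Schnetz twist and planar duality, and conjectured that it is determined by the Feynman period. Panzer and Yeats showed that the Martin sequence determines the square of each residue. We show that it determines the residues themselves, up to the single sign inherent in their definition. Further, two primitive graphs whose periods agree in infinitely many space-time dimensions have equal extended graph permanents. The permanent is therefore preserved by every period identity, known or not, that holds in infinitely many dimensions, and Crump's conjecture is true in every dimension outside a countable set. In dimension four the conjecture remains open for $\phi^4$ graphs; we show that it is false there if the bound on vertex degrees is dropped.
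\end{abstract}

\section{Introduction}

\subsection{Background}

Call a connected graph $G$ with edge set $E$ \emph{log-divergent} if it has $\ell+1$ vertices and $2\ell$ edges for some $\ell\geq1$, which is then its loop number. The main examples are the \emph{$4$-point $\phi^4$ graphs}, those obtained by removing a vertex from a $4$-regular graph, the \emph{completion}. For $F\subseteq E$, let $\rk F$ be the size of a largest forest in $F$. A log-divergent graph is \emph{primitive} if $|F|<2\rk F$ for all nonempty $F\subsetneq E$.

Let $\Psi_G=\sum_T\prod_{e\notin T}x_e$, summing over spanning trees, and fix an edge $e_0$. For primitive $G$ and real $D>0$, the \emph{period in dimension $D$} is the convergent integral
$$P_D(G)=\int_{x_e>0}\left.\frac{\prod_e x_e^{D/4}}{\Psi_G^{D/2}}\right|_{x_{e_0}=1}\prod_{e\neq e_0}\frac{dx_e}{x_e}.$$
Here every propagator carries the exponent $D/4$, which keeps the graph logarithmically divergent. The usual Feynman period is $P_4(G)$.

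Orient a log-divergent graph $G$, and let $M_G$ be its signed incidence matrix with one row removed. For an odd prime $p=2m+1$, repeat each row of $M_G$ $2m$ times and each column $m$ times, and let $\GP^{[p]}(G)$ be the permanent of this square matrix modulo $p$. The sequence of these residues is the \emph{extended graph permanent} \cite{CDY,Crump}. Reversing an edge multiplies the term at $p$ by $(-1)^m$. Accordingly, $G$ and $H$ have \emph{equal} extended graph permanents if there is one $\eta\in\{0,1\}$ such that
\begin{equation}\label{equal}
\GP^{[p]}(G)\equiv(-1)^{\eta(p-1)/2}\GP^{[p]}(H)\pmod p\qquad\text{for all odd primes }p.
\end{equation}

\subsection{Operations that preserve the Feynman period}

The main theorem of Crump's thesis \cite[Chapter 6]{Crump} is that \eqref{equal} holds when $G$ and $H$ have the same completion, have completions related by a Schnetz twist, or are planar duals. It also treats the \emph{$2$-sum} $G_1\oplus G_2$, formed by identifying an edge of $G_1$ with an edge of $G_2$ and deleting it. For suitable orientations,
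\begin{equation}\label{product}
\GP^{[p]}(G_1\oplus G_2)\equiv-\GP^{[p]}(G_1)\GP^{[p]}(G_2)\pmod p.
\end{equation}
The first three operations preserve $P_4$, and $P_4$ is multiplicative over $2$-sums \cite{Census}. This led to the following.

\begin{conjecture*}[{Crump, \cite[Section 6.5]{Crump}}]
Primitive $4$-point $\phi^4$ graphs $G$ and $H$ with $P_4(G)=P_4(H)$ satisfy \eqref{equal}.
\end{conjecture*}

More period identities have since been found: the Fourier split \cite{HSSY}, the five-twist \cite{five}, and a twist arising from the self-duality of three-point functions \cite{selfdual}. The list is believed to be incomplete \cite{selfdual}, so one wants an argument that does not treat operations one at a time.

The closest earlier work is that of Panzer and Yeats \cite{PY}. Put
$$K_G=\sum_T\prod_{e\in T}\alpha_e,\qquad a_G(r)=\Big[\prod_e\alpha_e^r\Big]K_G^{2r},$$
where brackets extract a coefficient. We call $a_G$ the \emph{diagonal sequence}. If $G$ has completion $\Gamma$, and $\Gamma^{[r]}$ is $\Gamma$ with each edge repeated $r$ times, they show that the \emph{Martin sequence} of $\Gamma$ is given by
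\begin{equation}\label{martin}
\Mar(\Gamma^{[r]})=\frac{r!^{2\ell}}{(2r)!}\,a_G(r).
\end{equation}
This sequence respects completion, twists, duality and Fourier splits, and $\Mar(\Gamma^{[m]})\equiv(-1)^{\ell+1}\GP^{[p]}(G)^2$ modulo $p=2m+1$. It thus fixes each term of the permanent up to a sign which may depend arbitrarily on $p$. This is weaker than \eqref{equal}. Panzer and Yeats also announce joint work with Brown showing that the Martin sequence determines the period and the Hepp bound.

\subsection{Outline of the paper}

Our main result is the following.

\begin{theorem*}
Let $G$ and $H$ be log-divergent graphs.
\begin{itemize}
\item If they are primitive and $P_D(G)=P_D(H)$ for infinitely many $D>0$, then they have equal extended graph permanents (Theorem~\ref{main}).
\item If they have the same loop number and diagonal sequence, or are $\phi^4$ graphs whose completions have the same Martin sequence, then they have equal extended graph permanents (Theorem~\ref{martinthm}).
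\end{itemize}
\end{theorem*}

Section~\ref{secperm} collects elementary facts, including a formula for $\GP^{[p]}$, with its sign, when $p\equiv1\pmod4$. Section~\ref{secperiod} compares $P_D$ with the diagonal sequence. Section~\ref{secsign}, the main part of the proof, controls the signs at all primes simultaneously. Section~\ref{secrelation} proves the theorems and deduces the conjecture in all but countably many dimensions. It also gives two primitive graphs outside $\phi^4$ theory with equal $P_4$ and different permanents, so that ``infinitely many $D$'' cannot be replaced by ``$D=4$'' above. We do not settle the conjecture as originally stated.

\section{The extended graph permanent and the diagonal sequence}\label{secperm}

Throughout, $y_e(x)=\sum_v(M_G)_{v,e}x_v$ is the linear form in $x=(x_1,\dots,x_\ell)$ given by column $e$ of $M_G$. Write
$$y=\prod_ey_e,\qquad Q_\alpha(x)=\sum_e\alpha_ey_e(x)^2,\qquad f=f_G=\frac{K_G^2}{\prod_e\alpha_e}.$$
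By the matrix-tree theorem $\det Q_\alpha=K_G(\alpha)$, and $a_G(r)$ is the constant term of $f^r$.

\subsection{The permanent as a character sum}

Let $\chi$ be the Legendre symbol modulo $p=2m+1$. Our first lemma is a variant of the coefficient formula in \cite[Chapter 8]{Crump}.

\begin{lemma}\label{charsum}
For log-divergent $G$,
$$\GP^{[p]}(G)\equiv(-1)^\ell\,[(x_1\cdots x_\ell)^{p-1}]\,y^m\equiv\sum_{x\in\F_p^\ell}\chi(y(x))\pmod p.$$
\end{lemma}

\begin{proof}
The coefficient is a weighted count of the assignments of columns to vertices in which each vertex receives $p-1$ columns. Each assignment accounts for $(p-1)!^\ell\equiv(-1)^\ell$ terms of the permanent. For the second congruence, $\chi(y)\equiv y^m$, and $y^m$ is homogeneous of degree $\ell(p-1)$. The sum of $t^k$ over $\F_p$ is $-1$ if $k$ is a positive multiple of $p-1$ and is zero otherwise, so only the displayed monomial survives.
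\end{proof}

The proof of the next result is Schwinger parametrization over a finite field.

\begin{proposition}\label{onemodfour}
If $G$ is log-divergent and $p=4r+1$ is prime, then
$$\GP^{[p]}(G)\equiv(-1)^\ell\binom{2r}{r}^{-\ell}a_G(r)\pmod p.$$
\end{proposition}

\begin{proof}
Let $\mathfrak p$ be a prime of $\Z[i,e^{2\pi i/p}]$ over $p$, and $\kappa$ the quartic character of $\F_p$ with $\kappa(t)\equiv t^{-r}\pmod{\mathfrak p}$ for $t\ne0$. Let $g$ denote Gauss sums for a nontrivial additive character $\psi$. As $\sum_t\kappa(t)\psi(tz^2)=g(\kappa)\chi(z)$ for all $z\in\F_p$,
$$g(\kappa)^{2\ell}\sum_x\chi(y(x))=\sum_{\alpha\in(\F_p^\times)^E}\kappa\Big(\prod_e\alpha_e\Big)\sum_x\psi(Q_\alpha(x)).$$
If $Q_\alpha$ is nondegenerate, the inner sum is $\chi(K_G(\alpha))g(\chi)^\ell$. If $Q_\alpha$ has corank $k>0$, it is $\pm g(\chi)^{\ell+k}$, since $g(\chi)^2=p$. After division by $g(\chi)^\ell$, the right side is therefore congruent to $\sum_\alpha f(\alpha)^r$ modulo $\mathfrak p$. All exponents in $f^r$ lie in $[-r,r]$, so this is $a_G(r)$. On the left, $g(\kappa)^2/g(\chi)$ is the Jacobi sum
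$$\sum_t\kappa(t)\kappa(1-t)\equiv\sum_tt^{3r}(1-t)^{3r}\equiv-(-1)^r\binom{3r}{r}\equiv-\binom{2r}{r},$$
using $3r\equiv-r-1$. Now apply Lemma~\ref{charsum}.
\end{proof}

\begin{example}
The wheels with three and four spokes have $a(1)=12$ and $a(1)=28$. At $p=5$ we obtain $-12/8\equiv1$ and $28/16\equiv3$, in agreement with \cite[Appendix A]{Crump}.
\end{example}

\subsection{Two-vertex cuts and subdivergences}

\begin{lemma}\label{reduce}
Let $G$ be log-divergent. Either $a_G(r)$ vanishes for all $r\geq1$ and $\GP^{[p]}(G)$ vanishes for all $p$, or there are $c\geq1$ and an oriented primitive graph $G'$ with $\ell-c+1$ loops such that, for all $r$ and $p$,
$$a_G(r)=\binom{2r}{r}^{c-1}a_{G'}(r),\qquad\GP^{[p]}(G)\equiv(-1)^{c-1}\GP^{[p]}(G').$$
\end{lemma}

\begin{proof}
Let $F\subseteq E$ have rank $\rho$. Extend a largest forest of $F$ to a spanning tree, and use the forms $y_e$ of this tree as coordinates. This does not change the character sum, so Lemma~\ref{charsum} holds in the new coordinates. The $y_e$ with $e\in F$ involve only the first $\rho$ of them. If $|F|>2\rho$, then every monomial of $y^m$ has degree greater than $\rho(p-1)$ in these coordinates, and every monomial of $K_G^{2r}$ has degree less than $r|F|$ in the variables of $F$. This is the first alternative.

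Suppose there is no such $F$. If $G$ is not primitive, some connected nonempty $F\subsetneq E$ has $|F|=2\rho$. The same degree counts give $\GP^{[p]}(G)\equiv\GP^{[p]}(F)\GP^{[p]}(G/F)$ and $a_G=a_Fa_{G/F}$. Iterating, both invariants factor over primitive graphs $G_1,\dots,G_c$ whose loop numbers sum to $\ell$. Put $G'=G_1\oplus\cdots\oplus G_c$. By \eqref{product}, it remains to show that a $2$-sum of primitive graphs is primitive and that $a_{G_1}a_{G_2}=\binom{2r}{r}a_{G_1\oplus G_2}$.

Let $e$ be the identified edge. A set $F=F_1\cup F_2$ of edges of the $2$-sum has rank
$$\min\{\rk F_1+\rk F_2,\ \rk(F_1+e)+\rk(F_2+e)-1\}.$$
The first entry exceeds $|F|/2$ if $F$ is nonempty, and the second does if $F$ is proper. Next, write $K_{G_j}=A_j+\alpha_eB_j$, so that $K_{G_1\oplus G_2}=A_1B_2+B_1A_2$. Let $b_j$ be the coefficient of $\prod_{e'\neq e}\alpha_{e'}^r$ in $(A_jB_j)^r$. By homogeneity, only the middle term of each binomial expansion contributes. Hence $a_{G_j}(r)=\binom{2r}{r}b_j$ and $a_{G_1\oplus G_2}(r)=\binom{2r}{r}b_1b_2$.
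\end{proof}

\section{The period as a function of the dimension}\label{secperiod}

In this section and the next, all graphs are primitive. Let $\T$ be the torus $\{\alpha\in\mathbb G_m^E:\alpha_{e_0}=1\}$, of dimension $n=2\ell-1$, and put $\omega=\bigwedge_{e\neq e_0}d\alpha_e/\alpha_e$. Let $\T_+$ be the set of points with positive real coordinates. Substituting $x_e=1/\alpha_e$ gives
$$I_G(s):=P_{4s}(G)=\int_{\T_+}f^{-s}\omega.$$
Let $\vol_G(t)$ be the $\omega$-volume of $\{\alpha\in\T_+:f\leq t\}$. Let $\Delta$ be the Newton polytope of $f$, which lies in the hyperplane $\sum_e\nu_e=0$ of $\R^E$, and let $\delta(u)=\max_{\nu\in\Delta}\langle\nu,u\rangle$.

\begin{lemma}\label{polytope}
The polytope $\Delta$ has dimension $n$, and $0$ is its unique interior lattice point. If all monomials of $K_G$ have the same argument at $\alpha\in\T(\C)$, then $\alpha\in\T_+$.
\end{lemma}

\begin{proof}
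By Edmonds' description of the spanning tree polytope \cite{Edmonds}, $\Delta$ is cut out by the inequalities $\sum_{e\in F}\nu_e\leq2\rk F-|F|$. Primitivity says that $0$ is interior. As $\Delta\subseteq[-1,1]^E$, there is no other interior lattice point. Primitivity also gives $\rk F+\rk(E\setminus F)>\ell$ for nonempty proper $F$, so any two edges $e,e'$ lie on a common cycle. Some two spanning trees then differ by exchanging $e$ for $e'$, and the ratio of their monomials is $\alpha_e/\alpha_{e'}$.
\end{proof}

As noted above, the determination of the period by the diagonal sequence has been announced by Brown and Panzer (see \cite{PY}), and we claim no priority for it. We need the following form of the statement, together with its converse.

\begin{proposition}\label{equiv}
For primitive graphs $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P_D(G)=P_D(H)$ for infinitely many $D>0$;
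\item[(b)] $G$ and $H$ have the same loop number, and $\vol_G=\vol_H$;
\item[(c)] $P_D(G)=P_D(H)$ for all $D>0$;
\item[(d)] $a_G(r)=a_H(r)$ for all $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first expand $I_G$ and $a_G$ at infinity. The function $\varphi(u)=\log f(e^u)$ on $\R^n$ is real analytic. By Lemma~\ref{polytope} and the positivity of the coefficients of $f$, it has positive definite Hessian and grows at least linearly. Let $u_0$ be its unique critical point, $\mu=f(e^{u_0})$, and $v(\tau)=\vol_G(\mu e^\tau)$. Polar coordinates about $u_0$ show that $v$ is real analytic on $(0,\infty)$. By the analytic Morse lemma, for small $\tau>0$ there is a convergent expansion
$$v'(\tau)=\sum_{k\geq0}c_k\frac{\tau^{n/2+k-1}}{\Gamma(n/2+k)},\qquad c_0>0.$$
Thus $\mu$, $n$ and the $c_k$ determine $\vol_G$. By Watson's lemma, as $s\to\infty$,
\begin{equation}\label{asymI}
I_G(s)=\mu^{-s}\int_0^\infty e^{-s\tau}v'(\tau)\,d\tau\sim\mu^{-s}s^{-n/2}\sum_kc_ks^{-k}.
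\end{equation}
On the other hand, $a_G(r)=(2\pi)^{-n}\int_{[-\pi,\pi]^n}f(e^{u_0+i\vartheta})^r\,d\vartheta$. By Lemma~\ref{polytope}, the integrand has its largest modulus only at $\vartheta=0$. Laplace's method gives
\begin{equation}\label{asyma}
a_G(r)\sim(2\pi)^{-n}\mu^rr^{-n/2}\sum_k(-1)^kc_kr^{-k}.
\end{equation}
To see that the coefficients are as stated, recall that $c_k$ is a finite sum of Gaussian integrals of products of $j$ Taylor terms of $\varphi$, each of degree at least three, with total degree $2k+2j$. Passing from $e^{-s\varphi(u_0+u)}$ to $e^{r\varphi(u_0+i\vartheta)}$ preserves the Gaussian and multiplies such a product by $(-1)^ji^{2k+2j}=(-1)^k$.

Next we continue $I_G$ to the left. Take a unimodular fan refining the normal fan of $\Delta$. Each maximal cone corresponds to a cube $0<z_j\leq1$ in monomial coordinates on $\T$. In these coordinates $f=z^{-b}h(z)$, where the $b_j$ are the values of $\delta$ on the generators of the cone, so are positive integers, and $h$ is a polynomial that is positive on the closed cube. The cone contributes $\int z^{sb}h^{-s}\prod_j dz_j/z_j$. The distribution $z^{\lambda-1}$ on $[0,1]$ is meromorphic in $\lambda$, with simple poles at $\lambda=0,-1,\dots$, and its residue at $-k$ extracts the Taylor coefficient of $z^k$. Hence $I_G$ is meromorphic on $\C$. As $[z^{rb}]h^r$ is the constant term of $f^r$,
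\begin{equation}\label{poles}
\lim_{s\to-r}(s+r)^nI_G(s)=\mathcal H(G)\,a_G(r)\quad(r=0,1,2,\dots),\qquad\mathcal H(G)=\sum_{\text{cones}}\frac1{b_1\cdots b_n}>0.
\end{equation}
The number $\mathcal H(G)$ is the Hepp bound, and the case $r=0$ is due to Panzer \cite{Hepp}.

Now assume (a). If the set of dimensions is bounded, the meromorphic function $I_G-I_H$ vanishes identically. So we may take the set to be unbounded, and then \eqref{asymI} shows that $\mu$, $n$ and all $c_k$ agree for the two graphs. This gives (b). In the same way, (d) implies (b) by \eqref{asyma}. Clearly (b) implies (c), which implies (a). Finally, (c) implies (d) by \eqref{poles}, since $a_G(0)=1$ and so the pole at $0$ determines $n$ and $\mathcal H(G)$.
\end{proof}

\section{Sign ambiguity}\label{secsign}

Propositions~\ref{onemodfour} and~\ref{equiv} settle the primes $p\equiv1\pmod4$. At the other primes the permanent depends on the orientation, so no formula in $a_G$ alone can give it. Instead, we show that all terms of the permanent are Frobenius traces of one simple motive $N_G$. The function $\vol_G$ determines a second simple motive $B_G$, and $B_G$ determines $N_G$ up to a twist by the quadratic character of $\Q(i)$. This twist is exactly the ambiguity in \eqref{equal}. We assume $\ell\geq2$ throughout the section, so $G$ has no parallel edges.

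\subsection{A brief introduction to motives}

All varieties are quasi-projective and defined over $\Q$. A \emph{motive} is a Nori motive over $\Q$ with rational coefficients. We use the following theorems, none of which is conditional.

\begin{enumerate}
\item[(M1)] Each variety $S$ has an abelian category of perverse Nori motives, which for $S=\operatorname{Spec}\Q$ is the category of motives. Their derived categories carry the six operations \cite{IM,Terenzi}. There is an exact faithful realization in mixed Hodge modules on $S_\C$ that commutes with these operations \cite{Tubach}. For smooth $S$, the objects whose underlying sheaf is a shifted local system are called \emph{motivic local systems}. They are closed under subquotients, tensor products and duals \cite{Terenzi}. We suppress the shift.
\item[(M2)] Objects have finite length, and a weight filtration $W$ compatible with the Hodge realization. Pure objects are semisimple \cite[Section 6]{IM}.
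\item[(M3)] The $p$-adic realization of a motive is de Rham at $p$, and the associated filtered space is its de Rham realization tensored with $\Q_p$ \cite[Section 4]{DN}.
\end{enumerate}

By faithfulness, the vanishing or surjectivity of a morphism, and the inclusion of one subobject in another, can be checked on underlying sheaves. A \emph{constituent} of a motive is a composition factor. The \emph{level} of a motive is the largest $|a-b|$ among its Hodge types $(a,b)$. We write $F^\bullet$ for the Hodge filtration.

Let $S$ have dimension $d$, and let $\cA$ be a summand of the direct image of $\Q$ under a finite \'etale cover of $S$. We recall some consequences of mixed Hodge theory \cite{Deligne}. The Hodge types of $H^*(S,\cA)$ and $H_c^*(S,\cA)$ have $0\leq a,b\leq d$. If $S$ is smooth, level $d$ occurs only in degree $d$, and its constituents are unchanged on passing to a dense open subset. In this case $F^dH^d(S,\cA)$ is the space of $\cA$-valued regular $d$-forms with logarithmic poles at infinity. The part of type $(d,0)$ consists of the forms \emph{of the first kind}. These are the forms that extend to a smooth compactification of the cover or, equivalently, are square integrable.

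For a unit $u$ on $S$, let $\cS(u)$ be the rank one local system of odd functions on the roots of $w^2=u$. Let $\cK(u)$ be the rank two local system of odd functions on the roots of $w^4=u$. Both are self-dual. Inversion and multiplication of roots give
\begin{equation}\label{kummer}
\cK(u^{-1})\cong\cK(u),\qquad\cK(uv^2)\cong\cK(u)\otimes\cS(v).
\end{equation}
Let $\varepsilon$ be the motive $\cS(-1)$. Taking $v=-1$ shows that $\cK(u)\otimes\varepsilon\cong\cK(u)$.

\subsection{The motive of the permanent}

Put $d=\ell-1$, and let $P\subset\PP^d$ be the complement of $\{y=0\}$, with coordinates normalized by $y_{e_0}=1$. If a motive $N$ is crystalline at $p$, write $\tau_p(N)$ for the trace of its crystalline Frobenius.

\begin{proposition}\label{permmotive}
The motive $H_c^d(P,\cS(y))$ has a unique constituent $N_G$ of level $d$. For every odd prime $p$, $N_G$ is crystalline at $p$ and
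$$\GP^{[p]}(G)\equiv(-1)^\ell\tau_p(N_G)\pmod p.$$
\end{proposition}

\begin{proof}
Blow up the intersections of the hyperplanes $y_e=0$ in order of increasing dimension \cite{DP}. Since $M_G$ is totally unimodular, this gives a smooth projective compactification of $P$ over $\Z$, whose boundary has relative simple normal crossings. The boundary components are indexed by the nonempty proper flats $F\subset E$. Next, blow up in turn the intersection of each pair of components along which $y/y_{e_0}^{2\ell}$ has odd order. The new components have even order, so in the end those of odd order are disjoint. Over $\Z[1/2]$, the double cover $w^2=y$ of $P$ therefore also has a smooth projective compactification with such a boundary.

It follows that all constituents of the compactly supported cohomology of $P$ and of its double cover occur in the cohomology of smooth projective $\Z[1/2]$-schemes, namely the closed strata. They are thus crystalline at $p$ \cite{Faltings}. Apply the crystalline Lefschetz formula to the closed strata, use inclusion-exclusion, and subtract the point count of $P$ from that of its cover. This gives
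\begin{equation}\label{lefschetz}
\sum_{x\in P(\F_p)}\chi(y(x))=\sum_k(-1)^k\sum_N\tau_p(N),
\end{equation}
where $N$ runs, with multiplicity, over the constituents of $H_c^k(P,\cS(y))$.

Now $\Gr_F^dH^k(P,\cS(y))$ vanishes for $k<d$ because $P$ is smooth, and for $k>d$ because $P$ is affine. An odd regular $d$-form on the cover is $h\Omega/\sqrt y$, where $\Omega$ is the standard projective volume form and $h$ is regular on $P$. If it has at most logarithmic poles, the substitution $y_e=z^2$ shows that $h$ has no pole along $y_e=0$. Hence $h$ is constant. Conversely, $\Omega/\sqrt y$ has order $\rk F-1-|F|/2>-1$ along the component indexed by $F$, so it is square integrable.

By Poincar\'e duality, $\Gr_F^0H_c^*(P,\cS(y))$ is therefore one-dimensional, lies in degree $d$, and has type $(0,d)$. This gives the existence and uniqueness of $N_G$, and shows that $F^1N=N$ for every other term in \eqref{lefschetz}. By (M3) and weak admissibility, all Frobenius slopes of such an $N$ are at least one, so $\tau_p(N)\in p\Z_p$. Finally, the sum in Lemma~\ref{charsum} is $p-1$ times the left side of \eqref{lefschetz}.
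\end{proof}

\subsection{The motive of the period}

Let $X_t=\{f=t\}\subset\T$. When $t$ is a regular value, let $\theta_t=\omega/df$ be the induced top form on $X_t$.

\begin{lemma}\label{forms}
On $\{K_G\neq0\}\subset\T$, the $\cK(f)$-valued $n$-forms of the first kind are exactly the multiples of $\omega/w$, where $w^4=f$. For almost all $t\in\C$, the $(n-1)$-forms of the first kind on $X_t$ are exactly the multiples of $\theta_t$.
\end{lemma}

\begin{proof}
There is a constant $\gamma$ such that the integral of $|a+bz|^{-1}$ over the annulus $1\leq|z|\leq2$ is at most $\gamma/\max(|a|,|b|)$. By induction, if $h$ has degree at most one in each of $n$ variables, the integral of $|h|^{-1}$ over the product of these annuli is at most $\gamma^n$ divided by the largest modulus of a coefficient of $h$. Apply this to $K_G$ on the region $2^{k_e}\leq|\alpha_e|\leq2^{k_e+1}$, for $k\in\Z^n$. The integral of $|f|^{-1/2}|\omega|^2$ over this region is $O(2^{-\delta(k)/2})$. Since $0$ is interior to $\Delta$, the sum over $k$ converges. So $\omega/w$ is square integrable, and by Fubini's theorem so is $\theta_t$ for almost all $t$.

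A general $\cK(f)$-valued $n$-form is $h_1\omega/w+h_3\omega/w^3$, with $h_1$ and $h_3$ regular where $K_G\neq0$. If it is square integrable then so is each term, by the automorphism $w\mapsto iw$. The polynomial $K_G$ is squarefree, so integrability along $K_G=0$ forces $h_1$ and $h_3/K_G$ to be Laurent polynomials. On the compact torus $|\alpha|=e^u$ we have $|f|=O(e^{\delta(u)})$. By Parseval's identity, every exponent $\nu$ occurring in $h_j$ thus satisfies
$$\int_{\R^n}e^{2\langle\nu,u\rangle-j\delta(u)/2}\,du<\infty.$$
So $\nu$ is interior to $\frac j4\Delta$, and $\nu=0$ by Lemma~\ref{polytope}. Hence $h_1$ and $h_3$ are constant, and $h_3=0$ because $K_G$ is not a monomial.

Lastly, take the closure of $X_t$ in a smooth projective toric variety whose fan refines the normal fan of $\Delta$. A form of the first kind on $X_t$ gives a section of the dualizing sheaf of this closure. The canonical bundle of the toric variety has $H^0=H^1=0$, since $n\geq2$. By adjunction, these sections therefore have a basis indexed by the interior lattice points of $\Delta$, and there is only one such point.
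\end{proof}

By Lemma~\ref{forms}, $H^n(\{K_G\neq0\},\cK(f))$ has a unique constituent of level $n$. Call it $B_G$.

The next proof studies the local system generated by a period function at a point of maximal degeneration. This idea is familiar from work on Frobenius constants; see \cite{BV}.

\begin{proposition}\label{periodmotive}
If $G$ and $H$ have the same loop number and $\vol_G=\vol_H$, then $B_G\cong B_H$.
\end{proposition}

\begin{proof}
Choose a dense open $U\subset\mathbb G_m$ over which $f_G$ and $f_H$ are smooth and are topological fibre bundles. The first three steps concern one graph, and we omit subscripts.

\emph{Step 1: a simple local system.} Let $\cR=R^{n-1}f_*\Q$ on $U$. Its subobject $W_{n-1}\cR$ is pure, and the $F^{n-1}$ part of each fibre is the space of forms of the first kind on $X_t$. By Lemma~\ref{forms} and (M2), $W_{n-1}\cR$ has a unique simple summand $\cL$ with $F^{n-1}\neq0$, and $F^{n-1}\cL$ has rank one. The class of $\theta_t$ lies in $\cL_t\otimes\C$ for almost all $t$, hence for all $t$ by continuity.

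The fibres of $f$ are affine of dimension $n-1$. So for open $U'\subseteq U(\C)$ the Leray spectral sequence gives $H^n(f^{-1}U')=H^1(U',\cR)$. Computing the right side by the holomorphic de Rham complex, the class of $\omega$ corresponds to that of $\pm\theta_t\,dt$. It therefore lies in the image of $H^1(U',\cL)\otimes\C$. In the same way, the class of $\omega/w$ lies in the complexified image of
\begin{equation}\label{mellin}
H^1(U,\cL\otimes\cK(t))\longrightarrow H^1(U,\cR\otimes\cK(t))=H^n(f^{-1}U,\cK(f)).
\end{equation}

\emph{Step 2: $\cL$ determines $B$.} The image of \eqref{mellin} contains a nonzero class of type $(n,0)$, so $B$ is its unique constituent of level $n$. The kernel is a quotient of $H^0(U,(\cR/\cL)\otimes\cK(t))$. This embeds in the fibre at a rational point, so has level at most $n-1$. Hence $B$ is the unique constituent of level $n$ of $H^1(U,\cL\otimes\cK(t))$.

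\emph{Step 3: $\cL$ at infinity.} Let $j:U\to\PP^1$ and $\iota:\{\infty\}\to\PP^1$ be the inclusions, and put $\Lambda(-)=H^1(\iota^*j_*-)$. This functor takes motivic local systems on $U$ to motives. Its underlying space is $H^1(U_\infty,-)$ for a small punctured disc $U_\infty$ about $\infty$, so it is right exact. We claim that
\begin{equation}\label{top}
\Gr^W_{2n}\Lambda(\cL)\cong\Q(-n).
\end{equation}
The Hodge structure $\Lambda(\cL)(1)$ is a quotient of the limit mixed Hodge structure of $\cL$ at $\infty$, whose Hodge filtration has the same ranks as that of $\cL$ \cite{Schmid}. So $F^{n+1}\Lambda(\cL)=0$ and $\dim F^n\Lambda(\cL)\leq1$. The left side of \eqref{top} thus has type $(n,n)$ and dimension at most one.

The motive $H^n(\T)=\Q(-n)$ is spanned over $\C$ by $\omega$, and restriction gives a morphism $H^n(\T)\to\Lambda(\cR)$. A compact torus $|\alpha|=e^u$ on which one monomial of $f$ is sufficiently dominant lies in $f^{-1}U_\infty$, and $\omega$ has nonzero integral over it. So the morphism is injective. By Step~1 its image lies in the image of $\Lambda(\cL)$. Hence $\Q(-n)$ is a constituent of $\Lambda(\cL)$, which proves \eqref{top}.

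\emph{Step 4: $\cL_G\cong\cL_H$.} For large real $t$, the spheres $X_t\cap\T_+$ form a flat family of cycles, and the integral of $\theta_t$ over them is $\vol'(t)$. Pairing with $\theta_t$ maps $\cL^\vee\otimes\C$ onto a local system of holomorphic functions. For both graphs this image contains the nonzero germ $\vol_G'=\vol_H'$, so the two images have a nonzero local subsystem in common. The underlying local systems of $\cL_G$ and $\cL_H$ are semisimple \cite{Deligne}, so they share an irreducible summand over $\C$. Therefore the motive
$$A=H^0(U,\cL_G^\vee\otimes\cL_H)$$
is nonzero. It embeds in a fibre, so it is pure of weight zero.

The evaluation map $A\otimes\cL_G\to\cL_H$ is nonzero, and hence surjective since $\cL_H$ is simple. Applying $\Gr^W_{2n}\Lambda$ and \eqref{top} gives a surjection $A(-n)\to\Q(-n)$. By (M2) this splits, so there is a nonzero morphism $\Q\to A$. Composing with evaluation gives a nonzero morphism $\cL_G\to\cL_H$ between simple objects. Step~2 completes the proof.
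\end{proof}

\subsection{Comparing the two motives}

Let $\T'=\{\beta\in\T:\sum_e\beta_e\neq0\}$, and define
$$\textstyle J=H_c^n\big(\T',\ \cK(\prod_e\beta_e)\otimes\cS(\sum_e\beta_e)^{\otimes\ell}\big).$$
This motive depends only on $\ell$. It plays the part of the Jacobi sum in Proposition~\ref{onemodfour}.

\begin{lemma}\label{jacobi}
The motive $J$ is pure, of rank two and level $\ell$. Further, $J\otimes J^\vee\cong\Q\oplus\varepsilon\oplus J'$, where $J'$ has Hodge types $(\ell,-\ell)$ and $(-\ell,\ell)$.
\end{lemma}

\begin{proof}
Consider a Fermat quartic hypersurface and a character $(k_1,k_2,\dots)$ of its diagonal automorphism group, with all $k_j\in\{1,2,3\}$ and $4\mid\sum k_j$. The corresponding eigenspace in the middle cohomology is a line, with first Hodge index $\frac14\sum k_j-1$ under a suitable sign convention \cite[Section 7]{DeligneF}. As no $k_j$ is zero, this eigenspace is unchanged on removing the coordinate hyperplanes and taking compact supports.

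If $\ell$ is odd, adjoining the coordinate $-\sum\beta_e$ identifies $J\otimes\C$ with the sum of the eigenspaces for $\pm(1,\dots,1,2)$ in $2\ell+1$ variables. If $\ell$ is even, the vanishing of $H_c^*(\T,\cK(\prod\beta_e))$ gives $J\cong H_c^{n-1}(\T\setminus\T',\cK(\prod\beta_e))$, and we obtain the eigenspaces for $\pm(1,\dots,1)$ in $2\ell$ variables. In either case the two Hodge indices differ by $2\ell(\frac34-\frac14)=\ell$.

Since $J\otimes\varepsilon\cong J$, both $\Q$ and $\varepsilon$ embed in the pure motive $J\otimes J^\vee$. They are not isomorphic, so they account for both classes of type $(0,0)$.
\end{proof}

\begin{proposition}\label{compare}
There is a rank one motive $C$, depending only on $\ell$, such that $B_G^\vee\otimes C$ is a summand of $N_G\otimes J$.
\end{proposition}

\begin{proof}
Let $Y=\{(x,\alpha)\in\PP^{\ell-1}\times\T:Q_\alpha(x)\neq0\}$. It has the \'etale double cover
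$$\widetilde Y=\{(x,\alpha)\in\mathbb A^\ell\times\T:Q_\alpha(x)=1\},$$
with sign local system $\cS_Q$. Put $\cA=\cK(\prod\alpha_e)\otimes\cS_Q^{\otimes\ell}$. We compute $H_c^*(Y,\cA)$ using each of the two projections.

First project to $x$. If $y_e(x)=0$, then rescaling $\alpha_e$, and renormalizing if $e=e_0$, is a free action of $\mathbb G_m$ on the fibre. Along its orbits $\cA$ has monodromy eigenvalues $\pm i$, so the fibre has no cohomology with compact supports. We may therefore restrict to $x\in P$. There, the substitution $\beta_e=\alpha_ey_e^2$ identifies $Y$ with $P\times\T'$. By \eqref{kummer}, it identifies $\cA$ with $\cS(y)\otimes\cK(\prod\beta_e)\otimes\cS(\sum\beta_e)^{\otimes\ell}$. The K\"unneth formula shows that $N_G\otimes J$ is a subquotient of $H_c^*(Y,\cA)$. It has level $(\ell-1)+\ell=n$.

Now $H_c^*(Y,\cA)$ is a summand of $H_c^*(\widetilde Y,\cK(\prod\alpha_e))$. Stratify $\T$ so that on each stratum $S$ a linear change of variables puts $Q_\alpha$ in the form $u_1x_1^2+\dots+u_\rho x_\rho^2$, with the $u_j$ units on $S$. After adjoining the $\sqrt{u_j}$, the family $\widetilde Y$ becomes constant, with fibre $\Sigma_\rho=\{x_1^2+\dots+x_\rho^2=1\}\subset\mathbb A^\ell$. Taking invariants under the changes of sign, the part of $\widetilde Y$ over $S$ has cohomology
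\begin{equation}\label{strata}
\bigoplus_{I\subseteq\{1,\dots,\rho\}}\textstyle H_c^*\big(S,\cK(\prod_e\alpha_e)\otimes\cS(\prod_{j\in I}u_j)\big)\otimes H_c^*(\Sigma_\rho)_I.
\end{equation}
Here the subscript $I$ denotes the part that is odd in $x_j$ exactly for $j\in I$. The cohomology of $\Sigma_\rho$ has level zero, so only the open stratum can contribute in level $n$.

On the open stratum $\rho=\ell$, and $u_1\cdots u_\ell$ is $K_G$ times a square. The quadric $\Sigma_\ell(\C)$ retracts onto the real sphere. So $H_c^*(\Sigma_\ell)$ consists of a line in degree $2\ell-2$, fixed by the reflections, and a line in degree $\ell-1$, negated by each of them. The first gives the term $I=\emptyset$ of \eqref{strata}. This has level less than $n$, because $H_c^*(\T,\cK(\prod\alpha_e))=0$ and $\dim(\T\setminus S)<n$. By \eqref{kummer}, the second gives $H_c^*(S,\cK(f))\otimes H_c^{\ell-1}(\Sigma_\ell)$. By Poincar\'e duality, its only constituent of level $n$ is $B_G^\vee\otimes C$, where $C=H_c^{\ell-1}(\Sigma_\ell)(-n)$.

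Thus $B_G^\vee\otimes C$ is a constituent of $N_G\otimes J$. The latter is pure, so it is a summand.
\end{proof}

\begin{corollary}\label{twist}
If $G$ and $H$ have the same loop number and $B_G\cong B_H$, then $N_G\cong N_H$ or $N_G\cong N_H\otimes\varepsilon$.
\end{corollary}

\begin{proof}
By Proposition~\ref{compare} there is a nonzero morphism $N_G\otimes J\to N_H\otimes J$. By Lemma~\ref{jacobi} this gives a nonzero morphism
$$N_G\longrightarrow N_H\oplus(N_H\otimes\varepsilon)\oplus(N_H\otimes J').$$
The Hodge indices of $N_G$ and $N_H$ lie in $[0,\ell-1]$, so those of $N_H\otimes J'$ lie outside this interval. The third component therefore vanishes. One of the other two is a nonzero morphism between simple motives.
\end{proof}

\section{Relation to the period}\label{secrelation}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $G$ and $H$ be primitive graphs with $P_D(G)=P_D(H)$ for infinitely many $D>0$. Then $G$ and $H$ have equal extended graph permanents.
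\end{theorem}

\begin{proof}
By Proposition~\ref{equiv}, the graphs have the same loop number $\ell$ and $\vol_G=\vol_H$. If $\ell=1$, both consist of two parallel edges. Otherwise, Proposition~\ref{periodmotive} and Corollary~\ref{twist} give $N_G\cong N_H\otimes\varepsilon^{\otimes\eta}$ for some $\eta\in\{0,1\}$. Since $\tau_p(\varepsilon)=(-1)^{(p-1)/2}$, Proposition~\ref{permmotive} gives \eqref{equal}.
\end{proof}

\begin{theorem}\label{martinthm}
Two log-divergent graphs with the same loop number and diagonal sequence have equal extended graph permanents. The same holds for two $4$-point $\phi^4$ graphs whose completions have the same Martin sequence.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{reduce} to both graphs. If the common sequence is zero, both permanents vanish. Otherwise, by \eqref{asyma} applied to $G'$, $a_G(r)$ is asymptotic to a positive constant times $\lambda^rr^{-(2\ell-c)/2}$ for some $\lambda>0$. So $c$ is the same for $G$ and $H$, and $a_{G'}=a_{H'}$. By Proposition~\ref{equiv} and Theorem~\ref{main}, $G'$ and $H'$ have equal extended graph permanents, and hence so do $G$ and $H$. For the second statement, this asymptotic and \eqref{martin} show that a nonzero Martin sequence determines $\ell$, and then $a_G$.
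\end{proof}

\begin{corollary}\label{generic}
For each $L$ there is a finite set of dimensions outside which, for primitive graphs with at most $L$ loops, the single equality $P_D(G)=P_D(H)$ implies \eqref{equal}. Hence Crump's conjecture holds for all primitive graphs, with $P_D$ in place of $P_4$, for every $D>0$ outside a countable set.
\end{corollary}

\begin{proof}
There are finitely many pairs of such graphs. By Theorem~\ref{main}, each pair that fails \eqref{equal} has equal periods in only finitely many dimensions.
\end{proof}

\subsection{Invariance under period preserving operations}

Theorem~\ref{martinthm}, together with the identities for the Martin sequence in \cite{PY}, recovers invariance under completion, twists and duality. The later operations also need no separate analysis of the permanent.

\begin{corollary}
Two primitive $\phi^4$ graphs related by a Fourier split \cite{HSSY}, a five-twist \cite{five}, or the identity of \cite[Section 5]{selfdual} have equal extended graph permanents.
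\end{corollary}

\begin{proof}
The Fourier split preserves the Martin sequence \cite{PY}. The other two identities hold for graphs with weighted edges in every integer dimension $D\geq4$, by the main theorem of \cite{five} and by \cite[Equation (43)]{selfdual}. The relations they impose are homogeneous and linear in $D$ and the propagator exponents. If these hold for $D=4$ with all exponents $1$, then they hold for every $D$ with all exponents $D/4$. So Theorem~\ref{main} applies.
\end{proof}

\subsection{Dimension four}

\begin{proposition}\label{counter}
There are primitive graphs $G$ and $H$ with $36$ loops such that $P_4(G)=P_4(H)$, while $\GP^{[5]}(G)\equiv0$ and $\GP^{[5]}(H)\not\equiv0$.
\end{proposition}

\begin{proof}
Let $W_\ell$ and $Z_\ell$ now denote the wheel and the zig-zag graph with $\ell$ loops. We have $P_4(W_\ell)=\binom{2\ell-2}{\ell-1}\zeta(2\ell-3)$ by \cite{Broadhurst}, and the formula of \cite{BS} gives $P_4(Z_\ell)=\frac4\ell P_4(W_\ell)$ for even $\ell$. Put
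$$G=W_8\oplus W_{10}\oplus Z_{20},\qquad H=Z_8\oplus Z_{10}\oplus W_{20}.$$
These are primitive by the proof of Lemma~\ref{reduce}. Their periods agree because $\frac4{20}=\frac48\cdot\frac4{10}$.

Let $z_\ell$ be the Martin invariant of the circulant $C^{\ell+2}_{1,2}$, the completion of $Z_\ell$. These numbers are known \cite{PY}, and we recall how to compute them. The Martin invariant is the sum of its values over the three ways of removing a vertex and joining its neighbours in pairs. It is halved by contracting a double edge, and equals $1$ on the doubled triangle. For the circulant, one pairing gives $C^{\ell+1}_{1,2}$. Another gives $C^{\ell}_{1,2}$ after one contraction, and the last gives the doubled triangle after $\ell-2$ contractions. So $z_\ell=z_{\ell-1}+2z_{\ell-2}+2^{\ell-2}$, with $z_3=6$ and $z_4=14$, and
$$z_\ell=\frac{(3\ell+4)2^{\ell-1}-2(-1)^\ell}{9}.$$
Hence $z_8=398$, $z_{10}=1934$ and $z_{20}=3728270$. By \eqref{martin} and Proposition~\ref{onemodfour}, $\GP^{[5]}(Z_\ell)$ vanishes exactly when $5\mid z_\ell$. It thus vanishes for $Z_{20}$ but not for $Z_8$ or $Z_{10}$. The wheel formula of \cite[Section 7.3]{Crump} gives $\GP^{[5]}(W_{20})\equiv\sum_{k=0}^2\binom2k^{20}\equiv3$. The result follows from \eqref{product}.
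\end{proof}

These graphs have vertices of degree greater than four, so they are not a counterexample to the conjecture itself.

\section{Conclusion}

\subsection{Summary of the main results}

The extended graph permanent, with its signs, is determined by the Martin sequence (Theorem~\ref{martinthm}) and by the periods in any infinite set of dimensions (Theorem~\ref{main}). For primes $p\equiv1\pmod4$ the dependence is explicit (Proposition~\ref{onemodfour}). A counterexample to Crump's conjecture must therefore be a pair of graphs for which $D=4$ is one of finitely many positive zeros of $P_D(G)-P_D(H)$. Among general primitive graphs such pairs exist (Proposition~\ref{counter}).

\subsection{Future research directions}

Whether they exist in $\phi^4$ theory is open. A proof that they do not would have to use the degree bound, and would also have arithmetic consequences. The wheels $W_3$ and $W_4$ have permanents $0$ and $\pm1$ at $p=3$, and iterated $2$-sums of either can be chosen to be $\phi^4$ graphs. The conjecture thus implies that $(6\zeta(3))^j\neq(20\zeta(5))^k$ for all positive integers $j$ and $k$, which as far as we know has not been proved.

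The apparent equalities of permanents for the pairs $P_{8,30},P_{8,36}$ and $P_{8,31},P_{8,35}$ in the census \cite{Census} also remain unexplained. By Theorem~\ref{martinthm} they would follow from the equalities of Martin sequences conjectured in \cite{PY}.

\end{document}
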